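\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,titlesec}
\usepackage[margin=1in]{geometry}
\titleformat{\subsection}[runin]{\normalfont\bfseries}{\thesubsection}{0.5em}{}[.]
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\bZ}{\mathbf{Z}}
\newcommand{\bX}{\mathbf{X}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cK}{\mathcal{K}}
\DeclareMathOperator{\logit}{logit}
\DeclareMathOperator{\vol}{vol}

\title{\large\textbf{Exact sensitivity analysis after any matching algorithm}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Randomization inference for a matched observational study treats the matched sets as fixed, although they were built from the observed treatments ($Z$-dependence). Existing exact corrections require known treatment probabilities, so they do not cover Rosenbaum's sensitivity analysis for hidden bias. We construct a sensitivity analysis that is valid in finite samples, conditionally on the match, after any algorithm that matches without replacement. It assumes no outcome model and uses polynomially many reruns of the algorithm. Its p-value is exact at an extreme pattern of hidden bias. When a fixed fraction of pairs can be swapped without changing the match, it has the same design sensitivity as an exactly matched study. A companion procedure makes the ordinary paired $t$-interval doubly robust without fitting any model. For optimal matching we verify the condition on swaps in every fixed dimension. We thereby obtain root-$N$ intervals for the effect among retained pairs with up to three continuous covariates, even when propensity scores exceed one half.
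{\it Keywords:} matching, hidden bias, randomization test, design sensitivity, double robustness.
\end{abstract}

\section{Introduction}

A matched observational study is usually analyzed in two steps. The investigator first tests for an effect as if treatment had been randomized within matched sets. She then asks how large a departure from randomization would explain the result (Rosenbaum, 1987). The second step matters most, since matching can only control for what was measured.

Both steps assume that the matched sets would have been the same under any permutation of treatment within them. With inexact matching this is generally false. Pimentel and Yu (2024) showed that the error can materially change an applied analysis, and they repaired the first step for optimal pair matching on a single score with known propensity scores. They left three problems open: sensitivity analysis, matched sets larger than pairs, and matching on multivariate distances or under balance constraints.

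We solve these problems together, treating the matching algorithm as a black box. Starting from the observed treatments, we build a random chain of swaps that preserve the match. Along the chain, the apparent evidence for an effect steadily decreases. Given the chain, the only unknown is the position of the observed assignment, and the worst hidden bias for that position is explicit. The result is a finite-sample p-value for every amount of hidden bias (Theorem~\ref{thm:valid}). If enough pairs can be swapped, the bias needed to explain a true effect is asymptotically the same as under exact matching (Theorem~\ref{thm:power}).

We then turn to unknown propensity scores. After any pair-matching algorithm, one pass through the pairs selects a subset whose bias is governed by the product of the within-pair discrepancies in treatment log odds and in mean outcome (Theorem~\ref{thm:dr}). Finally, we show that optimal matching in any fixed dimension leaves linearly many pairs that can be swapped, and that such pairs are automatically close (Theorem~\ref{thm:opt}).

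\section{Background and literature review}

\subsection{Inference after inexact matching}
Pashley et al.\ (2021) observed that a conditional analysis must account for the matching algorithm. Pimentel and Huang (2024) named this phenomenon $Z$-dependence. They developed tests and sensitivity analyses with nonuniform permutation probabilities, holding the matched sets fixed. Pimentel and Yu (2024) restricted these tests to permutations that reproduce the match, and we adopt their conditioning event. Li (2024) justified Rosenbaum's calculations after arbitrary matching by a different route, which permutes outcomes. That route requires random potential outcomes, and its sensitivity parameter involves their conditional densities. We keep potential outcomes fixed and bound only the odds of treatment.

In large samples, S\"avje (2022) showed that pair matching is generally inconsistent when propensity scores exceed one half. Guo and Rothenh\"ausler (2023) studied the resulting failures of the paired test. The strongest positive result we know is due to Jin (2026), who justifies unadjusted paired inference for $d\le3$ covariates. That result assumes a quadratic cost, propensity scores bounded below one half, a continuously differentiable covariate density and propensity score, and a twice differentiable outcome regression. Corollary~\ref{cor:opt} allows any power of the distance, any density with bounded support, Lipschitz log odds and regression, and propensity scores above one half. The price is that we discard some pairs and estimate the effect among those retained.

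\subsection{Related techniques}
When the conditional distribution of treatment is known up to a constant, Besag and Clifford (1989) give exact Markov chain tests. Freidling et al.\ (2024) use Markov chains in selective randomization inference, and Dombowsky et al.\ (2026) construct related e-values. These methods rely on a chain that preserves the null distribution. Under hidden bias that distribution has an unknown parameter for each unit.

From Besag and Clifford, and from Neal (1994), we borrow the device of placing the starting state at a random position in a window. Our weights are products of counts of available moves, as in Rosenbluth and Rosenbluth (1955) and the switching method of enumeration (McKay, 1981). Section~\ref{sec:screen} looks only at coordinates that can be changed singly, as does pseudo-likelihood under hard constraints (Bhattacharya and Ramanan, 2021). Its proof uses a change of measure of the kind found in annealed importance sampling (Neal, 2001).

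\section{Formal framework and role of $Z$-dependence}

\subsection{Setup for an arbitrary matched design}
There are $N$ units with covariates $X_i$, binary treatments $Z_i$, potential outcomes $Y_i(0),Y_i(1)$, and observed outcomes $Y_i=Y_i(Z_i)$. Let $\cF$ collect the potential outcomes and all covariates, observed or not. The sharp null hypothesis says that $Y_i(1)=Y_i(0)$ for all $i$.

A \emph{matching algorithm} is any map from $\bX$ and an assignment $z\in\{0,1\}^N$ to a design $\cD(z)$. The design lists $K$ disjoint matched sets, each with exactly one treated unit or exactly one control. It records how many units in each set are treated, but not which ones. It also records the treatments of the unmatched units. Any random seed is drawn independently and regarded as part of $\bX$. Write $\cD=\cD(\bZ)$ and
\[
\cS=\{z:\cD(z)=\cD\},\qquad P(z)=\PP(\bZ=z\mid\cD,\cF).
\]
Thus $P$ is the law of $\bZ$ given $\cF$, restricted to $\cS$ and renormalized. We assume nothing about the shape of $\cS$.

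A \emph{swap} exchanges the treatments of a treated unit and a control in the same matched set. Let $\eta_i>0$ be working odds of treatment, fixed given $\cF$, and put $w(z)=\prod_i\eta_i^{z_i}$. The sensitivity model with parameter $\Gamma\ge1$ is
\begin{equation}\label{eq:model}
\frac{P(z)}{w(z)}\le\Gamma\,\frac{P(z')}{w(z')}\qquad\text{whenever }z,z'\in\cS\text{ differ by one swap.}
\end{equation}
This holds if treatments are independent and the ratio of true to working odds varies by at most a factor $\Gamma$ within each matched set. The choice $\eta_i\equiv1$ gives Rosenbaum's model. Independence is not required in \eqref{eq:model}.

\begin{definition}
In a paired design, pair $k$ is \emph{reversible} at $z\in\cS$ if swapping it gives another element of $\cS$. Let $\cR(z)$ be the set of such pairs.
\end{definition}

\subsection{Reversible pairs and Type I error: a small example}\label{sec:example}
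It is tempting to apply the usual test to the pairs in $\cR(\bZ)$. This can fail badly. Let $K$ be odd, and let each of $K$ candidate pairs contain a smoker and a nonsmoker. Treatments are fair coin flips, and the outcome equals smoking status. The algorithm returns these pairs exactly when each contains one treated unit and the numbers of treated and control smokers differ by one.

Given this design, with probability one half the smoker is treated in $(K+1)/2$ pairs. These are then the only reversible pairs, and all of them favor treatment. The sign test on $\cR(\bZ)$ reports $2^{-(K+1)/2}$. With $K=21$, a true null hypothesis is rejected at level $0.0005$ half of the time. A valid method must account for how $\cR(z)$ changes with $z$.

\section{Dealing with hidden bias: inference along a chain}

\subsection{The sign test: counting moves}
Suppose that $t$ of $K$ pairs favor treatment and that there is no $Z$-dependence. The binomial null distribution is determined by the ratios
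\[
\binom K{t-1}\Big/\binom Kt=\frac t{K-t+1}.
\]
The numerator counts the swaps that lower the statistic. The denominator counts the swaps that could then raise it. Under $Z$-dependence we count only swaps that preserve the match. These counts now depend on the whole assignment, but it suffices to evaluate them along one random path.

\subsection{General matched sets and scores}
Divide the units in each matched set into \emph{high} and \emph{low} units. Give each high unit $i$ and low unit $j$ in the same set a weight $a_{ij}\ge0$. These choices may depend on $\cD$, the covariates and the outcomes, all of which are fixed under the sharp null.

For pairs, call the unit with the larger outcome high and put $a_{ij}=\psi(Y_i-Y_j)$, where $\psi$ is odd and nondecreasing. For larger sets with outcome scores $q_i$, one may split at the set mean $\bar q$, as in Fogarty (2025), and take $a_{ij}=(q_i-\bar q)(\bar q-q_j)/\sum_l(q_l-\bar q)_+$.

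A \emph{down move} is a swap from $z\in\cS$ to $z'\in\cS$ that transfers treatment from a high unit $i$ to a low unit $j$ with $a_{ij}>0$. Its reverse is an \emph{up move}. In either direction the move has rate $r(z,z')=2a_{ij}w(z')/\{w(z)+w(z')\}$, so that
\begin{equation}\label{eq:balance}
w(z)r(z,z')=w(z')r(z',z).
\end{equation}
Let $T^+(z)$ be the total rate of down moves from $z$, and $T^-(z)$ the total rate of up moves. For pairs with $\eta_i\equiv1$, these are the total scores of the reversible pairs that favor and oppose treatment. Both can be computed with at most $N$ reruns of the matching algorithm.

\medskip
\noindent\textbf{Algorithm 1} (input: a window length $L$)
\begin{enumerate}
\item Draw $J$ uniformly from $\{0,\dots,L\}$ and set $z_0=\bZ$.
\item From $z_0$ make $L-J$ down moves, obtaining $z_1,z_2,\dots$. Choose each move with probability proportional to its rate, and stop early if no move is available.
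\item From $z_0$ make $J$ up moves in the same way, obtaining $z_{-1},z_{-2},\dots$.
\item Define weights by $\omega_0=1$ and $\omega_{j+1}/\omega_j=T^+(z_j)/T^-(z_{j+1})$. Return
\[
p_\Gamma=\frac{\sum_{j\le0}\Gamma^{-j}\omega_j}{\sum_j\Gamma^{-j}\omega_j}.
\]
\end{enumerate}
We also allow $L=\infty$, meaning that both walks continue until no move is available. The number of treated high units in a set takes at most two values, so the chain has at most $K$ moves. Hence at most $N\{\min(L,K)+1\}$ reruns are needed.

\begin{theorem}\label{thm:valid}
Consider any matching algorithm and any $L$, and suppose the sharp null hypothesis holds.
\begin{enumerate}
\item[(a)] Under \eqref{eq:model}, $\PP(p_\Gamma\le\alpha\mid\cD,\cF)\le\alpha$ for all $\alpha\in(0,1)$.
\item[(b)] Let $t(z)$ count the treated high units. The law $P(z)\propto w(z)\Gamma^{t(z)}$ satisfies \eqref{eq:model}. Under this law, $p_\Gamma$ becomes exactly uniform if the term $\omega_0$ in its numerator is multiplied by an independent uniform variable on $(0,1)$.
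\item[(c)] Suppose the design is paired, some pairs can be permuted freely, and the rest cannot be permuted at all. If $\eta_i\equiv1$, $\psi$ is the sign function and $L=\infty$, then $p_\Gamma$ is Rosenbaum's exact binomial bound for the free pairs.
\end{enumerate}
\end{theorem}

The proof is in \S\ref{pf:valid}. In the example of \S\ref{sec:example}, the full chain has two states with equal weights. When smokers are in the majority among the treated, $p_\Gamma=\Gamma/(1+\Gamma)$, which correctly reports the evidence of a single coin flip.

\subsection{Implications for confidence intervals and power}
Applying Algorithm 1 to $Y_i-\tau Z_i$ tests a constant effect $\tau$. The values not rejected form a $1-\alpha$ confidence set under \eqref{eq:model}.

The chain does not depend on $\Gamma$, and $p_\Gamma$ is nondecreasing in $\Gamma$. One run therefore gives the sensitivity value $\widehat\Gamma=\sup\{\Gamma>0:p_\Gamma\le\alpha\}$, taken to be zero if the set is empty. Its limit when the treatment is effective is the design sensitivity (Rosenbaum, 2004; Zhao, 2019). For exactly matched pairs with independent and identically distributed treated-minus-control differences $D_k$, the test with score $\psi$ has design sensitivity $\E\psi(D_k)_+/\E\psi(D_k)_-$ (Rosenbaum, 2013). Algorithm 1 attains the same limit.

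\begin{theorem}\label{thm:power}
Consider paired designs with $K\to\infty$. Take $\eta_i\equiv1$, $|\psi|\le1$ and $L=\lceil\ell\sqrt K\rceil$ for a fixed $\ell>0$. Condition on $(\bX,\bZ)$ and suppose the $D_k$ are independent. Suppose there are a constant $c>0$ and numbers $m^+,m^-\ge c$ and $\epsilon\to0$ such that every $z\in\cS$ within $L$ swaps of $\bZ$ satisfies
\[
|\cR(z)|\ge cK,\qquad
\bigg|\frac1{|\cR(z)|}\sum_{k\in\cR(z)}\E\psi(D_k)_\pm-m^\pm\bigg|\le\epsilon .
\]
Then $\widehat\Gamma=m^+/m^-+O_P(K^{-1/2}+\epsilon)$, uniformly for fixed $c$, $\ell$ and $\alpha$.
\end{theorem}

The proof is in \S\ref{pf:power}. Which pairs are reversible may change arbitrarily from one assignment to the next. The numbers $m^\pm$ may depend on $K$. In particular, when $\epsilon=0$ the test at $\Gamma=1$ has power tending to one whenever $\sqrt K(m^+-m^-)\to\infty$.

\section{Dealing with unknown propensity scores: screening pairs}\label{sec:screen}

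Theorem~\ref{thm:valid} absorbs errors in the working odds into $\Gamma$. If hidden bias is absent, one would like an interval that needs no propensity model at all. The following step uses no outcomes and only $K$ reruns.

\medskip
\noindent\textbf{Algorithm 2}
\begin{enumerate}
\item Set $z=\bZ$ and $\cK=\emptyset$. Order the pairs in any way determined by $\bX$ and $\cD$.
\item For $k=1,\dots,K$: if $k\in\cR(z)$, add $k$ to $\cK$, and then swap pair $k$ in $z$ with probability $1/2$.
\item Discard $z$. Analyze the $R=|\cK|$ retained pairs with their \emph{observed} treatments.
\end{enumerate}
The coin flips are the only difference from the invalid rule in \S\ref{sec:example}.

Let $\lambda(x)\in(0,1)$ be the propensity score and let $\mu_z(x)=\E\{Y(z)\mid X=x\}$. Label the units of pair $k$ as $k1,k2$ in order of their indices, and put
\[
\sigma_k=Z_{k1}-Z_{k2},\quad
\delta_k=\logit\lambda(X_{k1})-\logit\lambda(X_{k2}),\quad
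b_k=\mu_0(X_{k1})-\mu_0(X_{k2}).
\]
Without hidden bias, the mean of the retained differences has conditional bias $B/R$, where $B=\sum_{k\in\cK}\sigma_kb_k$.

\begin{theorem}\label{thm:dr}
Suppose that, given $\bX$, treatments are independent with probabilities $\lambda(X_i)$. For any pair-matching algorithm, any $u,v>0$ and any $\alpha\in(0,1)$,
\[
\PP\bigg(|B|>v\Big\{\tfrac54u+2\sqrt{\log(2/\alpha)}\Big\},\ \ \sum_{k\in\cK}\delta_k^2\le u^2,\ \ \sum_{k\in\cK}b_k^2\le v^2\ \bigg|\ \bX,\cD\bigg)\le\alpha .
\]
\end{theorem}

If the root mean square discrepancies are of order $\bar\delta$ and $\bar b$, the bias is thus of order $\bar\delta\bar b+\bar b/\sqrt R$. The product term cannot be removed: even without $Z$-dependence, $B$ has mean $\sum_kb_k\tanh(\delta_k/2)$.

Let $\widehat\tau$ and $\widehat s^{\,2}$ be the sample mean and variance of the retained $D_k$. Let $\tau_\cK$ be the average of $\mu_1(X_i)-\mu_0(X_i)$ over the retained treated units.

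\begin{corollary}\label{cor:t}
Suppose units are independent and identically distributed, treatment is independent of the potential outcomes given $X$, and outcomes are bounded with conditional variances bounded away from zero. Suppose that, with probability tending to one, $R\ge r_N$, $\sum_\cK\delta_k^2\le u_N^2$ and $\sum_\cK b_k^2\le v_N^2$, for constants with $r_N\to\infty$ and $v_N(1+u_N)=o(\sqrt{r_N})$. Then $\widehat\tau\pm\Phi^{-1}(1-\alpha/2)\,\widehat s/\sqrt R$ covers $\tau_\cK$ with probability at least $1-\alpha-o(1)$. Coverage tends to $1-\alpha$ if $\mu_1-\mu_0$ is constant.
\end{corollary}

Both results are proved in \S\ref{pf:dr}.

\section{How many optimally matched pairs are reversible?}

Precision in the last two sections depends on the supply of reversible pairs. We now show that optimal pair matching provides it. Our conventions for ties and for a shortage of controls are in Appendix~\ref{app:opt}.

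\subsection{Covariates in any fixed dimension}
Let $\|\cdot\|$ be a fixed Euclidean or Mahalanobis norm on $\mathbb R^d$. The length of a pair is the distance between its two units.

\begin{theorem}\label{thm:opt}
Suppose units are independent and identically distributed, $X$ has a density with bounded support in $\mathbb R^d$, $0<\lambda(x)<1$, and $\PP(Z=1)<1/2$. Match optimally with cost $\|x-x'\|^q$ for some $q>0$. There are constants $c,C>0$ such that:
\begin{enumerate}
\item[(a)] For large $N$, with probability at least $1-e^{-cN}$, at least $cN$ pairs are reversible at every $z\in\cS$.
\item[(b)] Among pairs that are reversible at some $z\in\cS$, the $i$th longest has length at most $Ci^{-1/d}$.
\end{enumerate}
\end{theorem}

Controls need only be more common overall. Where $\lambda>1/2$ the match contains many long pairs, but by part (b) almost none of them is reversible. Reversibility acts as a caliper that needs no tuning.

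\begin{corollary}\label{cor:opt}
In the setting of Theorem~\ref{thm:opt}, let $\mu_0$ be H\"older continuous with exponent $\beta_\mu\in(0,1]$.
\begin{enumerate}
\item[(a)] Suppose the first sentence of Corollary~\ref{cor:t} holds, and $\logit\lambda$ is H\"older continuous with exponent $\beta_\lambda\in(0,1]$. If $\beta_\lambda+\beta_\mu>d/2$, the conclusions of Corollary~\ref{cor:t} hold and the interval has length $O_P(N^{-1/2})$.
\item[(b)] Suppose $Y_i(z)=\mu_0(X_i)+\tau z+e_i$, with $e_i$ independent of $(X_i,Z_i)$. Run Algorithm 1 as in Theorem~\ref{thm:power} with a Lipschitz $\psi$, and suppose both $m^\pm=\E\psi(\tau+e_1-e_2)_\pm$ are positive. Then, for every $d$,
\[
\widehat\Gamma=m^+/m^-+O_P(N^{-1/2}+N^{-\beta_\mu/d}).
\]
\end{enumerate}
\end{corollary}

The proofs are in \S\ref{pf:opt} and \S\ref{pf:coropt}.

\subsection{Arbitrary distances and a rare treatment}
Our proof of Theorem~\ref{thm:opt} gives a very small $c$. A separate argument gives usable constants when treatment is rare. Let $n(i)$ be the nearest neighbor of unit $i$ among all other units. Let $\rho$ be the fraction of units with $n(n(i))=i$, and let $H$ be the largest number of units sharing a nearest neighbor. Let $K^*$ count the pairs whose treatments are not constant on $\cS$. These are the only pairs that any conditional randomization test can permute.

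\begin{proposition}\label{prop:count}
Fix any symmetric matrix of costs, and treat units independently with probability $p$. After optimal pair matching,
\[
\rho-\frac{2p}{1-p}\ \le\ \frac{\E|\cR(\bZ)|}{pN}\ \le\ \frac{\E K^*}{pN}\ \le\ \rho+\frac{6H^2p}{1-p}.
\]
\end{proposition}

The proof is in \S\ref{pf:count}. For a sample from a continuous density on $\mathbb R^d$, $H$ is bounded in terms of $d$, and $\rho$ converges to a limit above $1/2$ (Henze, 1987). As $p\to0$, single swaps therefore reach all but a vanishing fraction of the pairs that can be permuted at all.

\section{Practical considerations}

\subsection{Computation and repeated runs}
With $L$ of order $\sqrt K$, Algorithm 1 uses $O(K^{3/2})$ reruns in a paired design. The reruns at each state can be done in parallel. A longer window lowers the chance that $\bZ$ lies near an end of it. Both algorithms are randomized, so seeds should be fixed in advance. Twice the average of $p_\Gamma$ over repeated runs is also a valid p-value (Vovk and Wang, 2020).

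\subsection{Scores fitted on the same data}
Theorems~\ref{thm:valid} and~\ref{thm:dr} cover algorithms that refit a score at every rerun. However, refitting can disturb unrelated pairs, leaving few pairs reversible. One remedy is to match on coefficients $\widetilde\theta$ obtained by adding independent noise with a known positive density $\phi$ to the fitted $\widehat\theta(\bZ)$. Conditioning on $\widetilde\theta$ multiplies the probability of $z$ by the known factor $\phi\{\widetilde\theta-\widehat\theta(z)\}$. If $w(z)$ is multiplied by the same factor, Theorem~\ref{thm:valid}(a) applies with the score held fixed in all reruns, since its proof does not use the product form of $w$. We have not proved a power bound for this variant.

\section{Discussion}

Accounting for $Z$-dependence does not require a description of the permutations that reproduce a match, or a way to sample them. The ability to check one swap at a time is enough for an exact sensitivity analysis. This covers full matching, multivariate distances and balance constraints without separate arguments.

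Several limitations remain. Validity holds for every algorithm but power does not, since a design may reveal every treatment. Our power results concern pairs, and they establish the limit and rate of the sensitivity value without showing that its variance is optimal. Screening changes the target population. We also report no simulations or case study. A natural next step is to study moves that swap several pairs at once, such as the connected components of Pimentel and Yu, which could help under tight balance constraints.

\section*{References}
{\small
\begin{list}{}{\leftmargin1.5em\itemindent-1.5em\itemsep0pt\parsep0pt}
\item Besag, J. and Clifford, P. (1989). Generalized Monte Carlo significance tests. \emph{Biometrika} 76.
\item Bhattacharya, B. B. and Ramanan, K. (2021). Parameter estimation for undirected graphical models with hard constraints. \emph{IEEE Trans. Inform. Theory} 67.
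\item Dombowsky, A., Engelhardt, B. E. and Ramdas, A. (2026). Besag--Clifford e-values for unnormalized testing. arXiv:2603.15845.
\item Fogarty, C. B. (2025). Tilted sensitivity analysis in matched observational studies. arXiv:2503.09736.
\item Freidling, T., Zhao, Q. and Gao, Z. (2024). Selective randomization inference for adaptive experiments. Preprint.
\item Guo, K. and Rothenh\"ausler, D. (2023). On the statistical role of inexact matching in observational studies. \emph{Biometrika} 110.
\item Henze, N. (1987). On the fraction of random points with specified nearest-neighbour interrelations and degree of attraction. \emph{Adv. Appl. Probab.} 19.
\item Jin, Y. (2026). When does inexact matching ensure balance and inference without adjustment? arXiv:2610.10873.
\item Li, X. (2024). Sensitivity analysis for observational studies with flexible matched designs. arXiv:2411.10623.
\item McDiarmid, C. (1989). On the method of bounded differences. In \emph{Surveys in Combinatorics}. Cambridge University Press.
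\item McKay, B. D. (1981). Subgraphs of random graphs with specified degrees. \emph{Congr. Numer.} 33.
\item Neal, R. M. (1994). An improved acceptance procedure for the hybrid Monte Carlo algorithm. \emph{J. Comput. Phys.} 111.
\item Neal, R. M. (2001). Annealed importance sampling. \emph{Stat. Comput.} 11.
\item Pashley, N. E., Basse, G. W. and Miratrix, L. W. (2021). Conditional as-if analyses in randomized experiments. \emph{J. Causal Inference} 9.
\item Pimentel, S. D. and Huang, Y. (2024). Covariate-adaptive randomization inference in matched designs. \emph{J. R. Stat. Soc. B} 86.
\item Pimentel, S. D. and Yu, R. (2024). Re-evaluating the impact of hormone replacement therapy on heart disease using match-adaptive randomization inference. arXiv:2403.01330.
\item Rosenbaum, P. R. (1987). Sensitivity analysis for certain permutation inferences in matched observational studies. \emph{Biometrika} 74.
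\item Rosenbaum, P. R. (2004). Design sensitivity in observational studies. \emph{Biometrika} 91.
\item Rosenbaum, P. R. (2013). Impact of multiple matched controls on design sensitivity in observational studies. \emph{Biometrics} 69.
\item Rosenbluth, M. N. and Rosenbluth, A. W. (1955). Monte Carlo calculation of the average extension of molecular chains. \emph{J. Chem. Phys.} 23.
\item S\"avje, F. (2022). On the inconsistency of matching without replacement. \emph{Biometrika} 109.
\item Vovk, V. and Wang, R. (2020). Combining p-values via averaging. \emph{Biometrika} 107.
\item Zhao, Q. (2019). On sensitivity value of pair-matched observational studies. \emph{J. Amer. Statist. Assoc.} 114.
\end{list}}

\appendix
\section{Details on optimal matching}\label{app:opt}

An optimal pair match has the smallest total cost among collections of disjoint treated--control pairs of the largest possible size. In particular, if some control is unmatched then every treated unit is matched. We break ties by adding a fixed infinitesimal to the cost of each unordered pair of indices, chosen so that distinct collections of pairs have distinct totals. The optimum and all nearest neighbors are then unique.

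\section{Proofs of main results}

\subsection{Supporting lemma}
The following facts about optimal assignment are standard.

\begin{lemma}\label{lem:add}
(i) Adding one unit changes the matched status of at most one other unit. If the added unit is a control, no previously unmatched control becomes matched. (ii) If a treated unit is added whose cheapest control is unmatched, the new optimum is the old one together with this pair.
\end{lemma}

\begin{proof}
The symmetric difference of the old and new optima consists of alternating paths and cycles. A component that avoids the new unit could be switched in either match, and this would improve one of them. So the difference is empty or is one path starting at the new unit. Only the ends of this path change status. If it starts at a control, every later control on it is entered through an old pair. This proves (i).

In (ii), all treated units are matched before and after the addition. Any such new match costs at least the old optimum plus the cost of the new unit's cheapest pair, and the stated match attains this bound.
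\end{proof}

\subsection{Proof of Theorem~\ref{thm:valid}}\label{pf:valid}
Condition on $(\cD,\cF)$, so that $\cS$ and all rates are fixed. First let $L<\infty$. Record the chain as $c=(c_l,\dots,c_m)$, including its indices, where $c_{J+j}=z_j$ and $0\le l\le m\le L$. A possible chain has $T^-(c_l)=0$ if $l>0$, and $T^+(c_m)=0$ if $m<L$. These stopping conditions do not involve $J$. Hence, for every $i\in\{l,\dots,m\}$,
\[
\PP(\text{chain}=c,\ J=i)=\frac{P(c_i)}{L+1}
\prod_{j=l}^{i-1}\frac{r(c_{j+1},c_j)}{T^-(c_{j+1})}
\prod_{j=i}^{m-1}\frac{r(c_j,c_{j+1})}{T^+(c_j)} .
\]
For $L=\infty$, number the chain from its top, let $J$ be the position of $\bZ$, and omit the factor $1/(L+1)$.

Let $h_i$ be $w(c_i)$ times the two products. By \eqref{eq:balance}, $h_{i+1}/h_i=T^+(c_i)/T^-(c_{i+1})$, so $\omega_j=h_{J+j}/h_J$. Put
\[
q_i=\frac{\Gamma^{-i}h_i}{\sum_{i'}\Gamma^{-i'}h_{i'}},\qquad
g_i=\frac{\Gamma^iP(c_i)}{w(c_i)}.
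\]
Then $q$ depends only on the chain, $p_\Gamma=\sum_{i\le J}q_i$, and $\PP(J=i\mid\text{chain})\propto q_ig_i$.

By \eqref{eq:model}, $g_i\le g_{i+1}$. The $q$-average of $g$ over an initial segment is therefore at most its overall $q$-average. It follows that
\[
\PP(J\le i\mid\text{chain})\le\sum_{i'\le i}q_{i'}\qquad\text{for all }i.
\]
Apply this to the largest $i$ for which the right side is at most $\alpha$. If there is no such $i$, rejection is impossible. Averaging over chains proves (a).

A swap changes $t(z)$ by at most one, so the law in (b) satisfies \eqref{eq:model}. Under that law $g$ is constant, because $t(c_{i+1})=t(c_i)-1$. So $J$ has conditional law $q$, and (b) is the randomized probability integral transform.

For (c), suppose there are $n$ free pairs with unequal outcomes, of which $t$ favor treatment. Then $T^+(z_j)=t-j$ and $T^-(z_{j+1})=n-t+j+1$. Thus $\omega_j\propto\binom n{t-j}$ for $t-n\le j\le t$. Hence $p_\Gamma$ is the probability that a binomial variable with parameters $n$ and $\Gamma/(1+\Gamma)$ is at least $t$. \qed

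\subsection{Proof of Theorem~\ref{thm:power}}\label{pf:power}
Constants $C$ depend only on $c$ and $\ell$. For $z\in\cS$ within $L$ swaps of $\bZ$, define
\[
A_k^\pm=\psi(D_k)_\pm,\qquad
M^\pm(z)=\sum_{k\in\cR(z)}\E A_k^\pm,\qquad
\Delta(z)=\sum_\pm\frac{\big|\sum_{k\in\cR(z)}A_k^\pm-M^\pm(z)\big|+L}{M^\pm(z)} .
\]
For large $K$ we have $c^2K/2\le M^\pm(z)\le K$. At most $L$ pairs have been swapped, so $|T^\pm(z)/M^\pm(z)-1|\le\Delta(z)$.

The set $\cR(z)$ does not depend on the outcomes. Hoeffding's bounds and $L^2\le CK$ therefore give
\begin{equation}\label{eq:hoeff}
\PP\{\Delta(z)>1/2\}\le4e^{-K/C},\qquad \E e^{3(L+1)\Delta(z)}\le C .
\end{equation}
There are at most $(K+1)^L$ such assignments. So the event $\mathcal E$ that $\Delta\le1/2$ at all of them has probability tending to one. On $\mathcal E$ neither walk stops early.

\emph{Step 1: the total error along a walk is bounded in probability.}
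Extend the downward walk to $L$ moves, and put $\Lambda=\sum_{j=0}^L\Delta(z_j)$. A possible path $\pi$ swaps distinct pairs $k_0,\dots,k_{L-1}$ with $k_j\in\cR(z_j)$. Write $\Lambda_\pi$ for the sum along this fixed path. Since $(1-x)^{-1}\le e^{2x}$ on $[0,1/2]$, on $\mathcal E$ the probability of $\pi$ given the outcomes is
\[
\prod_{j<L}\frac{A^+_{k_j}}{T^+(z_j)}\le e^{2\Lambda_\pi}\prod_{j<L}\frac{A^+_{k_j}}{M^+(z_j)} .
\]
Replacing $D_{k_0},\dots,D_{k_{L-1}}$ by independent copies inside $\Lambda_\pi$ changes it by at most $CL(L+1)/K\le C$. It also makes $\Lambda_\pi$ independent of the last product. By Jensen's inequality and \eqref{eq:hoeff}, $\E e^{3\Lambda_\pi}\le C$. Hence
\[
\E\big(e^\Lambda1_{\mathcal E}\big)
\le\sum_\pi\E\bigg\{e^{3\Lambda_\pi}\prod_{j<L}\frac{A^+_{k_j}}{M^+(z_j)}\bigg\}
\le C\sum_\pi\prod_{j<L}\frac{\E A^+_{k_j}}{M^+(z_j)}\le C .
\]
The last sum is at most one, as is seen by summing over $k_{L-1},\dots,k_0$ in turn. Thus $\Lambda=O_P(1)$. The same argument applies to the upward walk.

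\emph{Step 2: the weights are nearly geometric.}
For $j>0$,
\[
\omega_j=\frac{T^-(z_0)}{T^-(z_j)}\prod_{i=0}^{j-1}\frac{T^+(z_i)}{T^-(z_i)},
\]
and a corresponding formula holds for $j<0$. On $\mathcal E$ the first factor lies in $[1/C,C]$. With $\widetilde\Gamma=m^+/m^-$, the logarithm of the $i$th ratio is within $C\epsilon+4\Delta(z_i)$ of $\log\widetilde\Gamma$. By Step 1 there are a constant $C_1$ and a variable $\xi=O_P(1)$ such that, on $\mathcal E$,
\[
|\log\omega_j-j\log\widetilde\Gamma|\le C_1\epsilon|j|+\xi\qquad\text{for all }j.
\]

Fix $\gamma\in(0,1/2)$ and $h>0$. Suppose $\gamma L\le J\le(1-\gamma)L$, which has probability tending to $1-2\gamma$. Take $\log\Gamma=\log\widetilde\Gamma-C_1\epsilon-h/L$. Each term in the numerator of $p_\Gamma$ is then at most $e^\xi$. At least $\gamma L/2$ terms in the denominator are at least $e^{h\gamma/2-\xi}$. Therefore
\[
p_\Gamma\le(4/\gamma)\,e^{2\xi-h\gamma/2}.
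\]
The same bound holds for $1-p_\Gamma$ when $\log\Gamma=\log\widetilde\Gamma+C_1\epsilon+h/L$. Choose $\gamma$ small and then $h$ large. By monotonicity of $p_\Gamma$, the value $\widehat\Gamma$ lies between these two choices of $\Gamma$ with limiting probability as close to one as desired. \qed

\subsection{Proofs of Theorem~\ref{thm:dr} and Corollary~\ref{cor:t}}\label{pf:dr}
Condition on $(\bX,\cD)$, and let $P$ now denote this conditional law of $\bZ$. For $s=\pm1$ and a fixed real $\theta$, put
\[
p_k(s)=\frac{e^{s\delta_k/2}}{2\cosh(\delta_k/2)},\qquad
f_k(s)=\frac{e^{\theta sb_k}\cosh(\delta_k/2)}{\cosh(\theta b_k+\delta_k/2)} .
\]
Then $\sum_sp_k(s)f_k(s)=1$. Pair $k$ still has its observed sign $\sigma_k$ when it is visited. For $k\in\cK$, let $\sigma_k'$ be its sign after the coin flip. Given everything before that flip, $\sigma_k'$ is uniform on $\pm1$. Define
\[
U=\prod_{k\in\cK}2p_k(\sigma_k')f_k(\sigma_k),\qquad
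V=\prod_{k\in\cK}2p_k(-\sigma_k').
\]
Each factor of $V$ has conditional mean one, so $\E V=1$.

We claim that $\E U=1$ as well. Let $U_k$ be the partial product and $z^k$ the working assignment after step $k$. We show by induction that
\[
\E\big(U_k1\{z^k=z\}\big)=P(z)\qquad\text{for all }z\in\cS .
\]
This is clear for $k=0$. Step $k$ does not affect assignments at which pair $k$ is not reversible. The remaining assignments form couples $\{z_+,z_-\}$ that differ only in pair $k$. On such a couple $P(z_s)=Mp_k(s)$, where $M$ is its total probability. After step $k$, the expectation at $z_{s'}$ is
\[
\sum_sMp_k(s)\cdot\tfrac12\cdot2p_k(s')f_k(s)=Mp_k(s')=P(z_{s'}),
\]
which proves the claim.

By Cauchy--Schwarz, $\E\sqrt{UV}\le1$. Since $4p_k(1)p_k(-1)=\cosh^{-2}(\delta_k/2)$,
\[
\log(UV)=\theta B-\sum_{k\in\cK}\big\{\log\cosh(\theta b_k+\delta_k/2)+\log\cosh(\delta_k/2)\big\}.
\]
Let $t=\log(2/\alpha)$. By Markov's inequality, $\log(UV)\le2t$ outside an event of probability at most $\alpha/2$. Suppose this holds, together with the two bounds on sums of squares. For $\theta>0$, the inequality $\log\cosh x\le x^2/2$ then gives
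\[
\theta B\le2t+\theta^2v^2/2+\theta uv/2+u^2/4 .
\]
With $\theta=v^{-1}\sqrt{4t+u^2/2}$, this yields
\[
B\le uv/2+v\sqrt{4t+u^2/2}\le v\big(\tfrac54u+2\sqrt t\big).
\]
Applying the same argument to $-b_k$ proves the theorem.

For the corollary, the theorem gives $B=O_P\{v_N(1+u_N)\}=o_P(\sqrt R)$. Condition on $\bX$, $\bZ$ and the coins. The retained $D_k$ are independent and bounded, and their average mean is $\tau_\cK+B/R$. Their average variance $\bar v$ is bounded away from zero. By the Berry--Esseen theorem, $\sqrt{R/\bar v}\,(\widehat\tau-\tau_\cK)$ is asymptotically standard normal. By Chebyshev's inequality, $\widehat s^{\,2}$ equals $\bar v$ plus the empirical variance of the conditional means of the $D_k$, up to $o_P(1)$. This extra term is nonnegative. If $\mu_1-\mu_0$ is constant, it is at most $\sum_\cK b_k^2/R=o_P(1)$. \qed

\subsection{Proof of Theorem~\ref{thm:opt}}\label{pf:opt}
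After a linear change of variables the norm is Euclidean. Let $Q$ be a closed ball containing the support of $X$.

\emph{Part (b).}
Partition space into a grid of cubes of diameter $t\le\operatorname{diam}Q$. Suppose two pairs of length greater than $t$ join the same two cubes, and the first is reversible at some $z\in\cS$. Either at $z$ or after swapping the first pair, each of the two treated units shares a cube with the other pair's control. Exchanging the controls then shortens both pairs, contradicting optimality.

There are at most $Ct^{-d}$ choices of two cubes that can be joined by a pair of length at most $2t$. So at most $Ct^{-d}$ of the pairs in question have length in $(t,2t]$. Summing over dyadic scales, at most $C't^{-d}$ have length greater than $t$. This proves (b).

\emph{Part (a).}
Put $m=2d+2$, $\gamma=1/(8d)$ and $s=\kappa N^{-1/d}$, where $\kappa\in(0,1/4]$ is chosen below. Call $x\in Q$ \emph{shielded} if the closed ball of radius $2s$ about $x$ contains exactly $m$ units, in the following roles:
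\begin{itemize}
\item one treated unit $a$ and one control $b$, each within $\gamma s$ of $x$;
\item $2d$ controls, called guards, one within $\gamma s$ of each point $x\pm s\mathbf e_j/\sqrt d$, where $\mathbf e_j$ are the coordinate vectors.
\end{itemize}
The $2d+1$ small balls are disjoint, and $a$ and $b$ are each other's nearest neighbors. Call $x$ \emph{good} if it is shielded and its guards are unmatched.

\emph{Step 1: a good point gives a pair that is always reversible.}
Let $y$ be at distance $t>2s$ from $x$. For a suitable coordinate and sign, the squared distance from $y$ to $x\pm s\mathbf e_j/\sqrt d$ is at most
\[
t^2-2ts/d+s^2/d\le\{t-s/(2d)\}^2 .
\]
Since $2\gamma<1/(2d)$, some guard is strictly closer to $y$ than either $a$ or $b$ is. So while the guards are unmatched, no treated unit outside the ball can be matched to $a$ or $b$. As $b$ is the nearest neighbor of $a$, the two are matched to each other.

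Delete $a$ and $b$. The remaining pairs are optimal for the remaining units. Add $a$ back as a control. By Lemma~\ref{lem:add}(i) the guards stay unmatched, so $a$ is unmatched and the optimum is unchanged. Now add $b$ as a treated unit. By Lemma~\ref{lem:add}(ii) we recover the original match. The guards are unmatched controls under every $z\in\cS$, so this argument shows that $\{a,b\}$ is reversible at every such $z$.

\emph{Step 2: concentration.}
Let $G$ be the volume of the set of good points, divided by the volume of a ball of radius $\gamma s$. By Step 1, at least $G$ pairs are always reversible. By Lemma~\ref{lem:add}(i), replacing one unit changes the matched status of at most two others. It can therefore affect only points within $2s$ of four locations, and it changes $G$ by at most $C_0=4(2/\gamma)^d$. The inequality of McDiarmid (1989) gives
\[
\PP(G\le\E G-t)\le\exp\{-2t^2/(NC_0^2)\}.
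\]
It remains to prove that $\E G\ge cN$.

\emph{Step 3: the region where a new control would be used.}
Consider only the first $n=N-m$ units. If treated units outnumber controls, put $h\equiv-\infty$. Otherwise let $V$ be the optimal cost, ignoring infinitesimals, and let $V_{-i}\le V$ be the optimal cost without treated unit $i$. Put
\[
h(x)=\min_{i\text{ treated}}\big\{\|x-X_i\|-(V-V_{-i})^{1/q}\big\},
\]
where an empty minimum is $+\infty$.

If $h(x)<0$, a control added at $x$ is matched, because using it increases the number of pairs or lowers the cost. Apply this to each unit in a sample of size $n+1$, computing $h$ from the other $n$ units. Matched controls cannot outnumber treated units. With $p=\PP(Z=1)$ and $\nu$ the law of $X$ given $Z=0$, exchangeability gives $(1-p)\,\E\nu\{h<0\}\le p$. Hence
\begin{equation}\label{eq:free}
\E\nu\{h\ge0\}\ge3\zeta,\qquad\text{where }3\zeta=1-\frac p{1-p}>0 .
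\end{equation}

Let $E_x$ be the event that $h(x)>2s$ and none of the $n$ units is within $2s$ of $x$. We claim that $x$ is good if $E_x$ holds and the other $m$ units fill the $m$ roles.

First add the $2d+1$ controls, and suppose the optimum changes. Both optima match all treated units. As in Lemma~\ref{lem:add}, each component of their symmetric difference contains a new control. It is therefore a path of even length from a new control, at $y$ say, to an old control. Switching along one such path improves the old match, since otherwise switching it back would improve the new one. The resulting match pairs $y$ with some treated unit $i$ and otherwise uses old controls. It costs at least $\|y-X_i\|^q+V_{-i}$, which exceeds $V$ because $h(y)\ge h(x)-2s>0$. This is a contradiction.

So the new controls are unmatched. Adding $a$ and using Lemma~\ref{lem:add}(ii) proves the claim.

\emph{Step 4: the set where $h\ge0$ but $E_x$ fails is small.}
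Let $s'=s/\sqrt\kappa\ge2s$. The points within $s'$ of one of the $n$ units have volume at most $C\kappa^{d/2}$. Let $W$ be the set of all other $x\in Q$ with $0\le h(x)\le2s$. Let $i(x)$ be the smallest index attaining the minimum in $h(x)$.

For each integer $j$ with $0\le3sj\le s'/2$, move every $x\in W$ a distance $3sj$ toward $X_{i(x)}$. The term with index $i(x)$ falls by exactly $3sj$, and no other term falls by more. The map therefore preserves $i(x)$ and is injective. Its Jacobian is at least $2^{1-d}$. Its image lies in $Q\cap\{-3sj\le h\le2s-3sj\}$, so different values of $j$ give disjoint images. There are at least $1/(6\sqrt\kappa)$ values of $j$, whence $\vol W\le C\sqrt\kappa$. Altogether,
\begin{equation}\label{eq:layer}
\vol\{x\in Q:h(x)\ge0,\ E_x\text{ fails}\}\le C_2\sqrt\kappa,
\end{equation}
where $C_2$ depends only on $d$ and $Q$.

\emph{Step 5: the expectation.}
Consider the probability that one random unit fills a given role at $x$. By the Lebesgue differentiation theorem and $0<\lambda<1$, this probability divided by $s^d$ has a positive limit as $s\to0$, for $\nu$-almost every $x$. We can thus choose constants $M,s_0>0$ and a set $A\subset Q$, none depending on $\kappa$, with the following properties. We have $\nu(A)\ge1-\zeta$. The density of $\nu$ is at most $M$ on $A$. For $x\in A$ and $s\le s_0$, every role has probability at least $s^d/M$.

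By \eqref{eq:free}, $\E\vol(A\cap\{h\ge0\})\ge2\zeta/M$. Choose $\kappa$ with $C_2\sqrt\kappa\le\zeta/M$. Then \eqref{eq:layer} gives $\int_A\PP(E_x)\,dx\ge\zeta/M$.

Different assignments of indices to the $m$ roles give disjoint events, and the claim in Step 3 applies to each of them. For large $N$ and $x\in A$,
\[
\PP(x\text{ is good})\ge(N-m)^m\Big(\frac{s^d}M\Big)^m\PP(E_x)\ge\Big(\frac{\kappa^d}{2M}\Big)^m\PP(E_x).
\]
The good points therefore have expected volume bounded away from zero. A ball of radius $\gamma s$ has volume proportional to $1/N$, so $\E G\ge cN$. \qed

\subsection{Proof of Corollary~\ref{cor:opt}}\label{pf:coropt}
By Theorem~\ref{thm:opt}(a), with probability tending to one, $R\ge cN$ and $|\cR(z)|\ge cN$ for every $z\in\cS$. By Theorem~\ref{thm:opt}(b), for any $\beta>0$ the $\beta$th powers of the lengths of all pairs that are ever reversible sum to at most $C\sum_{i\le N}i^{-\beta/d}$.

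For (a), we may therefore take $r_N=cN$ and
\[
u_N^2=CN^{(1-2\beta_\lambda/d)_+}\log N,\qquad
v_N^2=CN^{(1-2\beta_\mu/d)_+}\log N .
\]
The two exponents sum to less than one, so $v_N(1+u_N)=o(\sqrt N)$ and Corollary~\ref{cor:t} applies.

For (b), given $(\bX,\bZ)$ the $D_k$ are independent and distributed as $\tau+\sigma_kb_k+e_1-e_2$. Hence $|\E\psi(D_k)_\pm-m^\pm|\le C|b_k|$. Theorem~\ref{thm:power} applies with
\[
\epsilon=CN^{-1}\sum_{i\le N}i^{-\beta_\mu/d}=O(N^{-1/2}+N^{-\beta_\mu/d}).
\]
This completes the proof. \qed

\subsection{Proof of Proposition~\ref{prop:count}}\label{pf:count}
The middle inequality is immediate.

For the lower bound, consider the $\rho N/2$ disjoint couples of mutual nearest neighbors. Call a couple \emph{blocked} if, after both members are made controls, at least one of them is matched. This event is independent of the couple's own treatments. Let $\beta$ be the expected number of blocked couples. By Lemma~\ref{lem:add}(ii), an unblocked couple with exactly one treated member is a reversible pair. Hence
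\[
\E|\cR(\bZ)|\ge2p(1-p)(\rho N/2-\beta).
\]
A blocked couple of two controls contains a matched control. So does every couple with exactly one treated member, since the nearest control of a treated unit cannot be left unmatched. Matched controls cannot outnumber treated units, so
\[
(1-p)^2\beta+p(1-p)\rho N\le pN .
\]
Combining the two displays gives $\E|\cR(\bZ)|\ge pN\{(1+p)\rho-2p/(1-p)\}$.

For the upper bound, take a unit $i$ with $n(n(i))\ne i$. Call it \emph{clear} if, after $i$ is made a control, the units $i$, $n(i)$ and $n(n(i))$ are all unmatched controls. This event is independent of $Z_i$. By Lemma~\ref{lem:add}(ii), a clear treated unit is matched to $n(i)$, and $n(n(i))$ stays unmatched. No $z\in\cS$ swaps this pair, because $n(i)$ would then have a cheaper unmatched control.

Thus $K^*$ is at most the number of treated units that belong to a couple or are not clear. The first group has expected size $p\rho N$. By independence, the expected size of the second is $p/(1-p)$ times the expected number of controls that are not clear. For such a control $i$, one of $i$, $n(i)$ and $n(n(i))$ is treated or matched. The expected number of treated or matched units is at most $2pN$, and each accounts for at most $1+H+H^2\le3H^2$ controls. This gives the upper bound. \qed

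\end{document}
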